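\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25truemm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\tg{\widetilde g}
\def\tK{\widetilde K}

\begin{document}

\title{Complete metrics and the Schwarz lemma\\ with unbounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Riemann surface, $g$ a complete conformal metric on $X$ with curvature $K$, and $f$ a holomorphic map from $X$ to a surface whose curvature at $f(x)$ is at most $\min\{K(x),-1\}$. By the Schwarz lemma of Ahlfors, Yau and Troyanov, $f$ does not increase lengths if $K$ is bounded below. Later work allowed $K$ to tend to $-\infty$ at an essentially quadratic rate. We determine exactly which lower bounds suffice. If $r$ is the distance from a point and $G$ is nondecreasing, then the bound $K\geq -G(r)$ guarantees the conclusion if and only if $\int^\infty dr/\sqrt{\log G(r)}=\infty$. Thus $K\geq-\exp(r^2)$ is enough, whereas $K\geq-\exp(r^{2+\epsilon})$ is not. On the unit disc, a bound $K\geq-C\kappa(|z|)$ with $\kappa$ nondecreasing guarantees the conclusion if and only if $\int_0^1(1-t)\kappa(t)\,dt<\infty$. The same two tests decide the uniqueness of complete conformal metrics with prescribed curvature $K\leq-1$. In particular, the disc carries a continuum of complete conformal metrics with one and the same curvature function $K\leq-1$.
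\end{abstract}

{\small\textbf{MSC---} 30F45, 30C80, 53C21, 35J61}

\section{Introduction and main theorems}\label{s1}
Ahlfors \cite{Ahl} proved that a holomorphic map from the Poincar\'e disc to a surface of curvature at most $-1$ does not increase lengths. Yau \cite{Yau2} showed that the disc may be replaced by any complete surface of curvature at least $-1$, and Troyanov \cite{Tro} showed that it is enough to compare the two curvatures point by point, provided that the curvature of the domain is bounded below. This paper finds the optimal form of that last hypothesis. We first fix the setting and describe what is known.

Let $X$ be a connected non-compact Riemann surface and $g$ a smooth complete conformal metric on $X$. We write $K$ for its Gaussian curvature and $r$ for the distance from a base point. Let $\tg$ be a conformal pseudo-metric with curvature $\tK$ (see Section \ref{s21}). The main example is the pullback of a metric by a holomorphic map, and then the inequality $\tg\leq g$ says that the map does not increase lengths. Troyanov's theorem gives $\tg\leq g$ under the following assumptions: $\tK\leq\min\{K,0\}$, the curvature $\tK$ is bounded above by a negative constant outside a compact set, and $K$ is bounded below. Applied in both directions, a statement of this kind shows that a curvature function determines a complete conformal metric. For the problem of prescribing such a function, see \cite{AM,BK,HT,KY}.

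Ratto--Rigoli--V\'eron \cite{RRV} replaced the constants in these assumptions by powers of $r$, and Pigola--Rigoli--Setti \cite{PRS} replaced the lower curvature bound by a bound on volume growth; see also \cite{AMR,Oss}. When $\tK\leq-1$, these results reach curvature of essentially quadratic growth, or area growth $\exp(Cr^2)$. This is the range in which the maximum principle at infinity is available.

These results leave open whether any lower bound on $K$ is needed, and if so, which one. There is reason to hope that none is needed, because the hypothesis $\tK\leq K$ becomes stronger exactly where $K$ is very negative. We have not seen the question recorded as a formal conjecture, and we know of no earlier answer to it. We show that a bound is needed, but that it is exponentially weaker than the known ones. A lower bound can be expressed through the distance of $g$ or, on the unit disc $\D$, through the coordinate. We settle both versions.

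\begin{theo}\label{T1}
Let $G:[0,\infty)\to[1,\infty)$ be nondecreasing, and let $a:[0,\infty)\to(0,1]$ be nonincreasing with $\liminf_{t\to\infty}t^2a(t)>0$. Assume that
\begin{align}
\int^\infty\sqrt{\frac{a(t)}{\log(eG(t)/a(t))}}\,dt=\infty. \label{test}
\end{align}
Suppose that $\tK\leq\min\{K,0\}$ on $X$, and that $K\geq-G(r)$ and $\tK\leq-a(r)$ outside a compact set. Then $\tg\leq g$.
\end{theo}

For $a\equiv1$ the test reads $\int^\infty dt/\sqrt{\log(eG(t))}=\infty$. For $a(t)=t^{-\nu}$ with $0\leq\nu<2$, it admits $G(t)=\exp(Ct^{2-\nu})$.

\begin{theo}\label{T2}
Let $X=\D$, and let $\kappa:[0,1)\to[1,\infty)$ be continuous with
\begin{align}
\int_0^1(1-t)\kappa(t)\,dt<\infty. \label{test2}
\end{align}
If $K\geq-\kappa(|z|)$ and $\tK\leq\min\{K,-1\}$, then $\tg\leq g$.
\end{theo}

\begin{theo}\label{T3}
In each of the following cases there are complete conformal metrics $g_\delta$, $0\leq\delta\leq1/3$, on $\D$ which have the same curvature function $K<0$, satisfy $g_0\leq g_\delta$ and $\sup g_\delta/g_0=e^{2\delta}$, and obey the stated bounds. Here $r$ may be the distance function of any $g_\delta$.
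\begin{enumerate}[(i)]
\item If $G\geq1$ is nondecreasing and $\int^\infty dt/\sqrt{\log(eG(t))}<\infty$, we can have $K\leq-1$ everywhere and $K\geq-G(r)$ outside a compact set.
\item If $0\leq\nu<2$ and $p>2-\nu$, we can have $-\exp(r^p)\leq K\leq-r^{-\nu}$ outside a compact set.
\item If $\kappa\geq1$ is continuous and nondecreasing and \eqref{test2} fails, we can have $-C\kappa(|z|)\leq K\leq-1$ for some constant $C$.
\end{enumerate}
\end{theo}

The identity map $(\D,g_0)\to(\D,g_\delta)$ violates the Schwarz lemma for $\delta>0$. Hence Theorem \ref{T1} is sharp for $a\equiv1$ and in the scale of powers, and Theorem \ref{T2} is sharp for monotone $\kappa$. By applying Theorems \ref{T1} and \ref{T2} in both directions, we also obtain the following.

\begin{cor}\label{C4}
Let $G\geq1$ be nondecreasing, and let $\kappa\geq1$ be continuous and nondecreasing.
\begin{enumerate}[(i)]
\item Complete conformal metrics with $K\leq-1$, and with $K\geq-G(r)$ outside a compact set, are determined by $K$ on every $X$ if and only if $\int^\infty dt/\sqrt{\log(eG(t))}=\infty$.
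\item Every function $K\leq-1$ on $\D$ with $K=O(\kappa(|z|))$ is the curvature of at most one complete conformal metric if and only if \eqref{test2} holds.
\end{enumerate}
\end{cor}

The surfaces in Theorem \ref{T1} need not be stochastically complete, so we cannot use a maximum principle at infinity for $g$. We instead add to $\log(\tg/g)$ a small multiple of $\log(g_P/g)$, where $g_P$ is a Poincar\'e metric. The new function is strictly subharmonic with respect to $g_P$, whose geometry is under control. The price is the size of the added term, which is only logarithmic in $G$. We combine this with exponentially weighted integral estimates, of the kind used for volume growth criteria in \cite{Gri,PRS}, and with Moser's iteration \cite{Mos}. Theorem \ref{T2} rests on a weighted variant of Yau's $L^2$ Liouville theorem \cite{Yau1}. Condition \eqref{test2} is familiar from the existence theory for the curvature equation \cite{KY,Kra}. The examples are built from lacunary products of the type used by Horowitz \cite{Hor}, and almost all of their curvature lies on a set of small capacity.

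Section \ref{s2} collects the background, and Section \ref{s3} contains the proofs.

\section{Background}\label{s2}
\subsection{Conformal pseudo-metrics}\label{s21}
A \emph{conformal pseudo-metric} is a tensor $\tg=e^{2u}g$, where $u:X\to[-\infty,\infty)$ is continuous, and smooth where it is finite. Its curvature is defined on $\{u>-\infty\}$ by
\begin{align}
\Delta_gu=K-\tK e^{2u}, \label{curv}
\end{align}
and conditions on $\tK$ are imposed only on that set. If $f$ is a holomorphic map to a Riemann surface with a conformal metric $h$, then $f^*h$ is a conformal pseudo-metric with $\tK=K_h\circ f$. If the target is a Hermitian manifold, then $\tK$ is at most the holomorphic sectional curvature in the direction of $df$. Our theorems therefore cover such targets as well.

The letter $u$ always has the above meaning. We write $d$ for the distance of $g$, and $B(x,R)$ for its open balls. The subscript $0$ on $\Delta$ and $\nabla$ refers to the Euclidean metric, and $t_+=\max\{t,0\}$.

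\subsection{The Poincar\'e metric}
We use Ahlfors' lemma in the following form.

\begin{lemm}[\cite{Ahl}]\label{ahl}
Suppose that a connected Riemann surface $\Omega$ carries a conformal pseudo-metric $\tg\not\equiv0$ with $\tK\leq-1$. Then $\Omega$ is hyperbolic and $\tg\leq g_P$, where $g_P$ is the complete conformal metric of curvature $-1$ on $\Omega$.
\end{lemm}

For a hyperbolic domain $\Omega\subseteq X$ we write $g_P=e^{2\tau}g$, so that
\begin{align}
\Delta_g\tau=K+e^{2\tau}. \label{tau}
\end{align}
The next lemma is the local form of Yau's Schwarz lemma (cf.~\cite{CY,Yau2}).

\begin{lemm}\label{yau}
Let $0<\rho\leq1$ and $G\geq1$ be constants. Suppose that $\Omega=B(x,2\rho)$ is hyperbolic and that $K\geq-G$ on $\Omega$. Then $e^{2\tau}\leq10G/\rho^2$ on $B(x,\rho)$.
\end{lemm}
\begin{proof}
Fix $y\in B(x,\rho)$, and put $\delta=\rho G^{-1/2}$ and $w=\delta^2-d(y,\cdot)^2$. Laplacian comparison gives $-\Delta_gw\leq2+2\coth1<5$ on $B(y,\delta)$. The function $\tau+\log w$ attains its maximum in this ball, and by Calabi's trick \cite{Cal} we may treat $w$ as smooth at the maximum point. At that point
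\[
e^{2\tau}-G\leq\Delta_g\tau\leq\frac5w+\frac{4\delta^2}{w^2},
\]
and so $e^{2\tau}w^2\leq10\delta^2$. It follows that $e^{2\tau(y)}\delta^4\leq10\delta^2$.
\end{proof}

\subsection{The maximum principle at infinity}
A bound $K\geq-G(r)$ guarantees stochastic completeness, or equivalently the weak maximum principle at infinity, when $\int^\infty dt/\sqrt{G(t)}=\infty$; see \cite{AMR,Gri,PRS}. Rotationally symmetric planes with $K=-r^{2+\epsilon}$ for large $r$ are not stochastically complete. Theorem \ref{T1} applies to these planes, and its test for $a\equiv1$ is the classical one with $G$ replaced by $\log G$. The facts in this subsection are not used in the proofs.

\section{Proof}\label{s3}
\subsection{Preliminaries on subharmonic functions}
Let $v\geq0$ be a locally Lipschitz subharmonic function on a plane domain, and let $\eta$ be Lipschitz with compact support. Testing with $\eta^2v$ gives
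\begin{align}
\int|\nabla_0(\eta v)|^2\leq\int v^2|\nabla_0\eta|^2. \label{cac}
\end{align}
Only the values of $\nabla_0\eta$ on $\{v>0\}$ enter here. Both lemmas of this subsection depend on this observation. Integrals are Euclidean unless the area form $dA_g$ is displayed.

\begin{lemm}\label{mean}
Let $\xi\geq0$ be locally Lipschitz on $\D$, with $\xi(0)=0$ and $\{\xi\leq1\}$ compact. Let $v\geq0$ be locally Lipschitz and subharmonic near $\{\xi\leq1\}$. If $|\nabla_0\xi|\leq N$ almost everywhere on $\{\xi<1,\ v>0\}$, where $N>0$, then
\[
v(0)^2\leq128N^2\int_{\{\xi<1\}}v^2.
\]
\end{lemm}
\begin{proof}
For $j\geq0$ put $t_j=\frac12+2^{-j-1}$ and $I_j=\int_{\{\xi<t_j\}}v^{2^{j+1}}$. Let $\eta_j$ be the piecewise linear function of $\xi$ which is $1$ for $\xi\leq t_{j+1}$ and $0$ for $\xi\geq t_j$. Apply Ladyzhenskaya's inequality $\int F^4\leq2\int F^2\int|\nabla_0F|^2$ to $F=\eta_jv^{2^j}$, and apply \eqref{cac} to the subharmonic function $v^{2^j}$. We obtain
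\[
I_{j+1}\leq32\cdot4^jN^2I_j^2.
\]
Thus $J_j=128\cdot4^jN^2I_j$ satisfies $J_{j+1}\leq J_j^2$. Since $\{\xi<1/2\}$ is a neighborhood of $0$, we conclude that $v(0)^2\leq\liminf_jI_j^{2^{-j}}\leq J_0$.
\end{proof}

\begin{lemm}\label{liou}
Let $g=e^{2\phi}|dz|^2$ be complete on $\D$, and let $v\geq0$ be locally Lipschitz and subharmonic. If $\int_\D v^2(1-|z|)^\beta\,dA_g<\infty$ for some $0\leq\beta<1$, then $v\equiv0$.
\end{lemm}
\begin{proof}
Put $y=1-|z|$ and $\eta=y^{\beta/2}(1-r/R)_+$. By completeness $\eta$ has compact support, and
\[
|\nabla_0\eta|\leq\frac\beta2\,\frac\eta y+\frac{y^{\beta/2}e^\phi}{R}.
\]
Hardy's inequality for the disc states that $\frac12\|F/y\|_{L^2}\leq\|\nabla_0F\|_{L^2}$ for compactly supported Lipschitz functions $F$ (see \cite{MMP}). Together with \eqref{cac}, it gives
\[
\frac{1-\beta}2\,\|\eta v/y\|_{L^2}\leq\frac1R\Bigl(\int_\D v^2y^\beta\,dA_g\Bigr)^{1/2}.
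\]
Now let $R\to\infty$.
\end{proof}

\subsection{Preliminaries on growth in the Poincar\'e metric}
In this subsection, gradients, Laplacians and integrals refer to $g_P$.

\begin{lemm}\label{grow}
There is an absolute constant $L_0\geq2$ with the following property. Let $\Omega$ be a hyperbolic Riemann surface, $x\in\Omega$ and $L\geq L_0$. Let $q\geq0$ be locally Lipschitz with $q(x)=0$. Let $\Psi:\Omega\to[-\infty,\infty)$ be continuous, smooth where it is finite, and finite at $x$. Suppose that
\begin{align}
1+|\nabla q|^2\leq\min\{\Delta\Psi,\ L^4\}\quad\text{a.e. on }U=\{q<L,\ \Psi>\Psi(x)-2\}. \label{hyp}
\end{align}
Then $\Psi>\Psi(x)+L/10$ at some point of $\{q<L\}$.
\end{lemm}
\begin{proof}
After lifting to the universal cover and adding a constant to $\Psi$, we may assume that $\Omega=\D$, $x=0$ and $\Psi(0)=0$. Suppose that $\Psi\leq L/10$ on $\{q<L\}$. Let $s$ be the hyperbolic distance from $0$, and put
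\[
\xi=s+q,\qquad V=1+|\nabla q|^2,\qquad\zeta=(e^{-\xi}-e^{-L})_+.
\]
The function $\zeta$ has compact support. Since $|\nabla\xi|^2\leq2V$, we have
\begin{align}
|\nabla\zeta|^2\leq4V(\zeta^2+e^{-2L})\,\mathbf 1_{\{\xi<L\}}. \label{zeta}
\end{align}

Let $\lambda(t)=e^{8t}\min\{1,(t+2)_+\}$, so that $\lambda'\geq8\lambda$. The Lipschitz function $\lambda(\Psi)\zeta^2$ vanishes outside $U$, and $\Psi$ is smooth near its support. By \eqref{hyp} and integration by parts,
\[
\int\lambda(\Psi)\zeta^2V\leq\int\lambda(\Psi)\bigl(2\zeta|\nabla\zeta||\nabla\Psi|-8\zeta^2|\nabla\Psi|^2\bigr)\leq\frac18\int\lambda(\Psi)|\nabla\zeta|^2.
\]
We insert \eqref{zeta} and absorb the term containing $\zeta^2$. The disc $\{s<L\}$ has area at most $\pi e^L$, so
\begin{align}
\int\lambda(\Psi)\zeta^2\leq e^{-2L}\int_{\{\xi<L\}}\lambda(\Psi)V\leq\pi L^4e^{-L/5}. \label{upper}
\end{align}

For a lower bound, consider $v=(\Psi+1)_+$. It is subharmonic on $\{\xi<L\}$, and $v(0)=1$. On $\{\xi<1\}$ the hyperbolic and Euclidean metrics are comparable with absolute constants. On this set we also have $v^2\leq C\lambda(\Psi)\zeta^2$, and $|\nabla_0\xi|\leq CL^2$ where $v>0$. Lemma \ref{mean} and \eqref{upper} give
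\[
1\leq CL^4\int\lambda(\Psi)\zeta^2\leq CL^8e^{-L/5}
\]
with absolute constants $C$. This is false for large $L$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The following proposition is the main step.

\begin{prop}\label{step}
For each $0<\rho\leq1$ there is $c=c(\rho)\in(0,1]$ with the following property. Let $G\geq1$ be a constant, and suppose that $K\geq-G$ and $\tK\leq\min\{K,-1\}$ on $B(x,2\rho)$. If $u(x)>0$, then there is $x'\in B(x,\rho)$ with
\[
u(x')\geq\Bigl(1+\frac{c}{\sqrt{\log(eG)}}\Bigr)u(x).
\]
\end{prop}
\begin{proof}
Put $m=u(x)$ and $\Omega=B(x,2\rho)$. By Lemma \ref{ahl}, $\Omega$ is hyperbolic and $u\leq\tau$. Let $\Lambda=C\log(eG)$, where $C\geq2$ is a large constant depending only on $\rho$. By Lemma \ref{yau} we may assume that $\tau\leq\Lambda$ on $B(x,\rho)$. Define
\[
\Psi=\tau+\frac{4\Lambda}m(u-m).
\]
Then $\Psi(x)=\tau(x)>0$. On the set $B(x,\rho)\cap\{\Psi>-2\}$ we have $4\Lambda(u-m)/m>-2\Lambda$, and hence $\tau\geq u>m/2$. Using \eqref{curv}, \eqref{tau} and $K\geq\tK$, we find on this set
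\[
\Delta_g\Psi\geq e^{2\tau}+|\tK|\Bigl(\frac{4\Lambda}m(e^{2u}-1)-1\Bigr)\geq e^{2\tau}+\Lambda.
\]
In terms of the Poincar\'e metric,
\begin{align}
\Delta_{g_P}\Psi\geq1+\Lambda e^{-2\tau}\quad\text{and}\quad\tau>0\qquad\text{on }B(x,\rho)\cap\{\Psi>-2\}. \label{Psi}
\end{align}
Put $L=\rho\sqrt\Lambda/2$. We assume that
\begin{align}
\frac{4\Lambda}m(u-m)\leq\frac L{20}\quad\text{on }B(x,\rho), \label{contra}
\end{align}
and derive a contradiction by applying Lemma \ref{grow} twice.

First take $q=\sqrt\Lambda\,d(x,\cdot)$. Then $\{q<L\}=B(x,\rho/2)$ and $|\nabla q|^2_{g_P}\leq\Lambda e^{-2\tau}$. For large $C$ we have $L\geq L_0$ and $1+\Lambda\leq L^4$, so \eqref{Psi} implies \eqref{hyp}. We obtain a point $x_1\in B(x,\rho/2)$ with $\Psi(x_1)>L/10$.

Next take $q'=\Lambda^2d(x_1,\cdot)$ and $L'=\rho\Lambda^2/2$, so that $\{q'<L'\}\subseteq B(x,\rho)$. At the points of $B(x,\rho)$ where $\Psi>\Psi(x_1)-1$, inequality \eqref{contra} gives $\tau>L/20-1$. For large $C$ we therefore have, at these points,
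\[
|\nabla q'|_{g_P}\leq\Lambda^2e^{1-L/20}\leq1,\qquad\Delta_{g_P}(2\Psi)\geq2.
\]
Lemma \ref{grow}, applied to $2\Psi$, $x_1$, $q'$ and $L'$, gives a point of $B(x,\rho)$ at which $\Psi>\rho\Lambda^2/40$. On the other hand, $\Psi\leq\Lambda+L/20$ on $B(x,\rho)$. This is a contradiction for large $C$.

Thus \eqref{contra} fails at some point $x'$, and there $u(x')>m\bigl(1+\rho/(160\sqrt\Lambda)\bigr)$.
\end{proof}

The hypotheses on the curvatures in Proposition \ref{step} survive when $g$ is replaced by $\lambda^2g$ with a constant $\lambda\geq1$. Indeed, $\tK\leq\lambda^{-2}\tK\leq\lambda^{-2}K$, because $\tK<0$. This lets us take shorter steps where $u$ is large.

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $u>0$ somewhere. On $\{u>0\}$ we have $\Delta_gu\geq-\tK(e^{2u}-1)\geq0$. Hence $M(R)=\max_{\{r\leq R\}}u$, whenever it is positive, is attained at a point with $r=R$. Fix $R_0>0$ such that $m_0=M(R_0)>0$ and such that the bounds involving $G$ and $a$ hold for $r\geq R_0/2$. By the assumption on $a$, there is $0<\rho\leq1$ with
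\begin{align}
2\rho\,a(2R)^{-1/2}\leq R/2\quad\text{for all }R\geq R_0. \label{rho}
\end{align}
Define inductively
\[
m_j=M(R_j),\quad a_j=a(2R_j),\quad G_j=G(2R_j),\quad\lambda_j=e^{m_j-m_0},\quad R_{j+1}=R_j+\frac{\rho}{\lambda_j\sqrt{a_j}}.
\]

Choose $x_j$ with $r(x_j)=R_j$ and $u(x_j)=m_j$. We apply Proposition \ref{step} at $x_j$ to the metrics $a_j\lambda_j^2g$ and $a_j\tg$. The function $u$ is then replaced by $u-m_j+m_0$. By \eqref{rho}, the rescaled ball of radius $2\rho$ lies in $\{R_j/2\leq r\leq2R_j\}$, so the hypotheses hold with the constant $G_j/a_j$. We obtain
\begin{align}
m_{j+1}\geq m_j+\delta_j,\qquad\delta_j=\frac{cm_0}{\sqrt{\log(eG_j/a_j)}}\leq m_0. \label{gain}
\end{align}

Let $\ell$ denote the integrand in \eqref{test}. It is nonincreasing, and so
\[
\int_{R_j}^{R_{j+1}}\ell(2t)\,dt\leq\frac{\rho\,\ell(2R_j)}{\lambda_j\sqrt{a_j}}=\frac{\rho e^{m_0}}{cm_0}\,\delta_je^{-m_j}\leq\frac{\rho e^{2m_0}}{cm_0}\bigl(e^{-m_j}-e^{-m_{j+1}}\bigr).
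\]
The right-hand sides have a finite sum. By \eqref{test}, the sequence $R_j$ is therefore bounded. Then $\inf_j\delta_j>0$, and \eqref{gain} shows that $m_j\to\infty$. This is impossible, because $u$ is bounded above on compact sets.
\end{proof}

The same iteration gives a local estimate.

\begin{cor}\label{local}
There is an absolute constant $C$ with the following property. Let $G\geq1$ be a constant, and suppose that $K\geq-G$ and $\tK\leq\min\{K,-1\}$ on $B(x,R)$. If $T=R/\sqrt{\log(eG)}$ exceeds $C$, then $u(x)\leq e^{1-T/C}$.
\end{cor}
\begin{proof}
We may assume that $u(x)>0$. Put $\delta=c(1)/\sqrt{\log(eG)}$ and $x_0=x$. Given $x_j$ with $d(x,x_j)\leq R-2$, put $m_j=u(x_j)$ and $\lambda_j=\max\{1,e^{m_j-1}\}$. Proposition \ref{step} for $\lambda_j^2g$ gives $x_{j+1}$ with
\[
d(x_j,x_{j+1})<1/\lambda_j,\qquad u(x_{j+1})\geq m_j+\delta\min\{m_j,1\}.
\]
There are at most $1+2\delta^{-1}(-\log m_0)_+$ steps with $m_j<1$. The remaining steps have total length at most $\sum_{i\geq0}e^{-i\delta}\leq2/\delta$. The process must stop, since $u$ is bounded above on $B(x,R)$. Hence $T\leq C(1+(-\log m_0)_+)$, which gives the assertion.
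\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Write $g=e^{2\phi}|dz|^2$, so that $\Delta_g\phi=-K$.

\begin{lemm}\label{below}
Under the assumptions of Theorem \ref{T2}, we have $\phi\geq-A$, where
\[
A=\int_0^1\kappa(t)\,t\log(1/t)\,dt<\infty.
\]
\end{lemm}
\begin{proof}
Let $\omega$ be the radial solution of $\Delta_0\omega=\kappa(|z|)$ with $\omega(0)=0$. Then $0\leq\omega\leq A$. Put $v=(\omega-A-\phi)_+$. On $\{v>0\}$ we have $\phi\leq-v<0$, and hence $\Delta_0\phi=-Ke^{2\phi}\leq\kappa(|z|)$. Thus $v$ is subharmonic on $\D$. Moreover $v^2e^{2\phi}\leq v^2e^{-2v}\leq1$. Lemma \ref{liou} with $\beta=0$ gives $v\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $0<\epsilon<1$ and put $v=\bigl(u-\epsilon(\phi+A+1)\bigr)_+$. On $\{v>0\}$ we have $u>\epsilon$ by Lemma \ref{below}, and therefore
\[
\Delta_gv=(1+\epsilon)K-\tK e^{2u}\geq|\tK|(e^{2u}-1-\epsilon)>0.
\]
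So $v$ is subharmonic on $\D$. Lemma \ref{ahl} gives $u+\phi\leq\log\frac2{1-|z|}$. On $\{v>0\}$ we also have $u>\epsilon\phi$, and it follows that
\[
e^{2\phi}\leq\Bigl(\frac2{1-|z|}\Bigr)^{2/(1+\epsilon)},\qquad v\leq A+\log\frac2{1-|z|}
\]
there. Hence $\int v^2(1-|z|)^\beta dA_g$ is finite whenever $\frac{1-\epsilon}{1+\epsilon}<\beta<1$. By Lemma \ref{liou}, $v\equiv0$. Letting $\epsilon\to0$, we obtain $u\leq0$.
\end{proof}

\subsection{Supersolutions and subsolutions to the curvature equation}
All of our examples come from the following criterion.

\begin{lemm}\label{second}
Let $g$ be a complete conformal metric with $K<0$ on a non-compact Riemann surface. Suppose that there is a smooth function $W$ such that
\begin{align}
\inf W=0,\qquad\Delta_gW=K\quad\text{on }\{W<1/2\}. \label{W}
\end{align}
Then for each $0\leq\delta\leq1/3$ there is a complete conformal metric $g_\delta\geq g$ with curvature $K$ and with $\sup g_\delta/g=e^{2\delta}$.
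\end{lemm}
\begin{proof}
By \eqref{curv}, we have to solve $\Delta_gu=-K(e^{2u}-1)$. The constants $0$ and $\delta$ are a subsolution and a supersolution. On each domain of a smooth exhaustion, there is therefore a solution $u_j$ with $0\leq u_j\leq\delta$ and boundary value $\delta$.

Suppose that $\delta-W-u_j$ has a positive maximum. It is attained at an interior point with $W<\delta$. At that point
\[
\Delta_g(\delta-W-u_j)=-K(2-e^{2u_j})>0,
\]
since $e^{2/3}<2$. This is impossible, so $u_j\geq\delta-W$.

By interior elliptic estimates, a subsequence converges to a smooth solution $u$ with $(\delta-W)_+\leq u\leq\delta$. We take $g_\delta=e^{2u}g$.
\end{proof}

\subsection{Proof of Theorem \ref{T3} in cases (i) and (ii)}
Let $(\sigma_k)_{k\geq0}$ and $(\epsilon_k)_{k\geq0}$ be positive sequences such that
\begin{align}
\sum\sigma_k=\infty,\quad\sum\epsilon_k<\infty,\quad\epsilon_k\leq\frac1{10},\quad\frac12\leq\frac{\sigma_k}{\sigma_{k-1}}\leq2,\quad\frac14\leq\frac{\epsilon_k}{\epsilon_{k-1}}\leq4. \label{seq}
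\end{align}
Constants, including those implicit in $\asymp$, may depend on the sequences but not on $k$. For $k\geq1$ put
\[
w_k=z^{2^k},\qquad A_k=\{z\in\D: e^{-2}<|w_k|\leq e^{-1}\}.
\]
These annuli partition $\{e^{-1}<|z|<1\}$, and $A_k$ has Euclidean width $\asymp2^{-k}$. Let
\[
\gamma(w)=\log\Bigl|\frac{4-w}{4w-1}\Bigr|,\qquad E_k=\{z\in\D:\epsilon_k\gamma(w_k)\geq1/2\}.
\]
Thus $\gamma$ is the Green function of $\D$ with pole $1/4$. On $E_k$ we have $|w_k-1/4|<1/100$. So $E_k$ consists of $2^k$ disjoint closed Jordan discs in the interior of $A_k$. Finally, fix a smooth positive function $\vartheta$ on $\D$ with $\vartheta\asymp\epsilon_k\sigma_k^{-2}$ on $A_k$.

\begin{prop}\label{constr}
There are a complete conformal metric $g$ on $\D$ and a smooth function $W$ satisfying \eqref{W}, with the following properties.
\begin{enumerate}[(a)]
\item On $A_k$ we have $d(0,\cdot)\asymp\sigma_0+\dots+\sigma_k$.
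\item We have $-K\geq\vartheta$ on $\D$, and $-K\leq C\sigma_k^{-2}e^{8/\epsilon_k}$ on $A_k$.
\item We have $-K\leq C\vartheta$ at the points where $\epsilon_k\gamma(w_k)<1$ for all $k$.
\item We have $W\geq1/2$ on every $E_k$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\chi$ be a smooth concave nondecreasing function on $\R$, with $\chi(t)=t$ for $t\leq1$ and $\chi$ constant for $t\geq2$. Put $\gamma_k=\epsilon_k^{-1}\chi(\epsilon_k\gamma)$. This function is smooth and superharmonic on $\D$. It satisfies $0\leq\gamma_k\leq2/\epsilon_k$, and it equals $\gamma$ where $\epsilon_k\gamma\leq1$. Since $|\nabla_0\gamma|\leq Ce^\gamma$, we also have $-\Delta_0\gamma_k\leq Ce^{4/\epsilon_k}$.

Define $\alpha_k\in[0,1]$ by $4^{\alpha_k}=2\sigma_k/\sigma_{k-1}$, and put
\[
\psi=\sum_{k\geq1}\alpha_k\bigl(\log4-\gamma_k(w_k)\bigr).
\]
On a compact set, all but finitely many terms are harmonic and $O(|w_k|)$. Hence $\psi$ is smooth and subharmonic. On $A_k$ we have $\gamma_j(w_j)=\gamma(w_j)$ for $j\neq k$, and
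\begin{align}
0\leq\gamma(w_j)\leq C2^{j-k}\quad(j<k),\qquad|\gamma(w_j)-\log4|\leq Ce^{-2^{j-k}}\quad(j>k). \label{terms}
\end{align}
Since $\prod_{j=1}^k4^{\alpha_j}=2^k\sigma_k/\sigma_0$, it follows that
\begin{align}
e^\psi\asymp2^k\sigma_ke^{-\alpha_k\gamma_k(w_k)},\qquad0\leq\Delta_0\psi\leq C4^ke^{4/\epsilon_k}\qquad\text{on }A_k. \label{psi}
\end{align}

Next consider
\[
Q=1-|z|^2+\sum_{k\geq1}\epsilon_k(1-|w_k|^2).
\]
It is positive, bounded and smooth, and it tends to $0$ as $|z|\to1$. We have $-\Delta_0Q\geq4$ on $\D$ and $-\Delta_0Q\geq e^{-4}4^k\epsilon_k$ on $A_k$. By \eqref{psi}, $\vartheta e^{2\psi}\leq-C\Delta_0Q$ on $\D$. The Green potential $P$ of $\vartheta e^{2\psi}$ therefore exists, is smooth, and satisfies
\[
-\Delta_0P=\vartheta e^{2\psi},\qquad0\leq P\leq CQ.
\]
We define
\[
g=e^{2\psi-2P}|dz|^2,\qquad W=P+\sum_{k\geq1}\epsilon_k\gamma_k(w_k).
\]
The series converges locally uniformly, and locally all but finitely many of its terms are harmonic. So $W$ is smooth and nonnegative.

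By \eqref{psi}, a radial segment across $A_k$ has $g$-length at most $C\sigma_k$. Every path across $A_k$ crosses the annulus $\{1/3\leq|w_k|\leq e^{-1}\}$, on which $\gamma(w_k)$ is bounded. Its $g$-length is therefore at least $\sigma_k/C$. This proves (a) and the completeness of $g$.

The curvature of $g$ is given by
\[
-K=e^{2P}\bigl(\vartheta+e^{-2\psi}\Delta_0\psi\bigr).
\]
Property (b) follows from \eqref{psi} and $\gamma_k\leq2/\epsilon_k$. Property (c) holds because $\Delta_0\psi=0$ at the points in question. Property (d) is immediate from the definition of $W$.

By (d), all the functions $\gamma_k(w_k)$ are harmonic on $\{W<1/2\}$. Hence $\Delta_gW=-\vartheta e^{2P}=K$ on this set. Finally, on the circle $|w_k|=e^{-1}$, estimate \eqref{terms} gives
\[
W\leq CQ+C\sum_j\epsilon_j\min\{1,2^{j-k}\}.
\]
The right-hand side tends to $0$ as $k\to\infty$. This proves \eqref{W}.
\end{proof}

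\begin{proof}[Proof of Theorem \ref{T3} (i)]
Put $\ell=(\log(eG))^{-1/2}$, and let $r_n$ be the length of the interval $\{\ell>2^{-n}\}$. Since $\ell$ is integrable, $\sum2^{-n}r_n<\infty$. We can therefore choose $R_n\geq1$ with
\[
\sum2^{-n}R_n<\infty,\qquad R_n/(1+r_{n+5})\to\infty.
\]
Let $(\sigma_k)$ be the nonincreasing sequence which takes the value $2^{-n}$ exactly $\lceil2^nR_n\rceil$ times, for $n=0,1,\dots$. Put $\epsilon_k=\sigma_k^2/10$ and $\vartheta\equiv1$. Then \eqref{seq} holds. Proposition \ref{constr} and Lemma \ref{second} give metrics $g_\delta$ with a common curvature $K\leq-1$.

Suppose that $\sigma_k=2^{-n}$ with $n$ large. By (a), the distance function of each $g_\delta$ satisfies $r\geq R_{n-1}/C>r_{n+4}$ on $A_k$. Hence $\log(eG(r))\geq256\cdot4^n$ there. By (b), $\log(-K)\leq100\cdot4^n$ on $A_k$. Thus $K\geq-G(r)$ outside a compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (ii)]
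Choose $0<\theta<1$ with $(2-\nu)\frac{1+\theta}{1-\theta}<p$, and put $\mu=\frac{1-\theta}{2-\nu}$. The sequences
\[
\sigma_k=(k+k_0)^{\mu-1},\qquad\epsilon_k=(k+k_0)^{-1-\theta}
\]
satisfy \eqref{seq} if $k_0$ is large. For the resulting metrics we have, on $A_k$ with $k$ large,
\[
r\asymp k^\mu,\qquad-K\geq C^{-1}k^{1-\theta-2\mu}\asymp r^{-\nu},\qquad\log(-K)\leq Ck^{1+\theta}=o(r^p).
\]
Multiplying all the metrics by $t^2$ multiplies $-Kr^\nu$ by $t^{\nu-2}$. A small constant $t$ therefore gives the required bounds.
\end{proof}

\subsection{Proof of Theorem \ref{T3} in case (iii)}
We cut out the small discs that carry the large curvature, make the new boundary circles infinitely distant, and pass to the universal cover. The failure of \eqref{test2} is used through the following lemma.

\begin{lemm}\label{ode}
Let $h>0$ be nonincreasing on $(0,y_0]$. Suppose that $b\in C^2((0,y_0])$ satisfies $b''\geq he^{2b}$ and $b'(y_0)\leq0$. Then $\int_0^{y_0}yh(y)\,dy<\infty$.
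\end{lemm}
\begin{proof}
We have $b'<0$ on $(0,y_0)$. For fixed $y\leq y_0$, the function $b'(t)^2-h(y)e^{2b(t)}$ is nonincreasing on $(0,y]$. Hence $b'(t)^2\geq h(y)(e^{2b(t)}-e^{2b(y)})$ for $t\leq y$. Separating variables on $[y/2,y]$, we obtain
\[
\frac y2\sqrt{h(y)}\leq e^{-b(y)}\arccos\bigl(e^{b(y)-b(y/2)}\bigr)\leq\frac\pi2\bigl(e^{-2b(y)}-e^{-2b(y/2)}\bigr)^{1/2}.
\]
We square this and sum over $y_n=2^{-n}y_0$. The result is $\sum y_n^2h(y_n)<\infty$, which gives the assertion because $h$ is monotone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (iii)]
Let $g$ and $W$ be given by Proposition \ref{constr} for $\sigma_k=1/(k+1)$, $\epsilon_k=\sigma_k^2/10$ and $\vartheta\equiv1$. Put $y_k=1-\epsilon_k\gamma(w_k)$. This function is harmonic where it is finite. It has no critical points on the compact set $\{0\leq y_k\leq1/4\}\subseteq E_k$, so that
\[
0<n_k\leq|\nabla y_k|_g^2\leq N_k
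\]
on this set for some constants $n_k,N_k$.

Put $\kappa_1(y)=\kappa(1-4y)$ for $0<y\leq1/4$. Then $\kappa_1$ is nonincreasing and $\int_0y\kappa_1(y)\,dy=\infty$. In particular $\kappa_1$ is unbounded, and we can choose $t_k\in(0,1/4)$ with $n_k\kappa_1(t_k)\geq2N_k$. For $t_k'\in(t_k,1/4)$, choose a smooth function $h_k\geq0$ on $(0,\infty)$ such that
\[
h_k\leq\frac{\kappa_1}{N_k}\ \text{ on }(0,1/4],\qquad h_k\geq\frac{\kappa_1}{2N_k}\ \text{ on }(0,t_k],\qquad h_k=0\ \text{ on }[t_k',\infty).
\]
Let $b_k$ be the maximal solution of $b_k''=h_ke^{2b_k}$ that vanishes on $[t_k',\infty)$. It is nonnegative and nonincreasing. We take $t_k'$ so close to $t_k$ that $b_k$ exists and is at most $1$ on $[t_k,\infty)$. By Lemma \ref{ode}, $b_k$ tends to $+\infty$ at some point $t_k^*\in(0,t_k)$. Since $h_k$ is bounded on $[t_k^*,\infty)$, multiplying the equation by $b_k'$ and integrating gives $|b_k'|\leq C_ke^{b_k}$. Consequently
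\begin{align}
\int_{t_k^*}^{t_k}e^{b_k(y)}\,dy=\infty. \label{infinite}
\end{align}

Let $S=\{z\in\D:y_k(z)>t_k^*\text{ for all }k\geq1\}$. This is the complement of a locally finite family of disjoint closed Jordan discs, so it is a domain. It contains $0$. On $S$ define
\[
\widehat g=e^{2b}g,\qquad b=\sum_{k\geq1}b_k(y_k).
\]
The terms of this sum have disjoint supports. The metric $\widehat g$ is complete. Indeed, $\widehat g\geq g$, so a divergent path of finite length would converge to a point of $\D$ at which $y_k=t_k^*$ for some $k$. This is excluded by \eqref{infinite}.

By (b) and (c) we have $1\leq-K\leq C$ on $S$. Where $y_k\leq1/4$, the curvature of $\widehat g$ is given by
\[
-\widehat K=-Ke^{-2b_k(y_k)}+h_k(y_k)|\nabla y_k|_g^2.
\]
The first term is at least $e^{-2}$ if $y_k\geq t_k$, and the second is at least $1$ if $y_k\leq t_k$. Thus
\begin{align}
e^{-2}\leq-\widehat K\leq C+\kappa_1(y_k)\quad\text{on }\{t_k^*<y_k\leq1/4\}. \label{layer}
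\end{align}
Outside these layers, $\widehat K=K$. By (d), the set $\{W<1/2\}$ lies in $S$, and $\widehat g=g$ on it. Hence Lemma \ref{second} applies to $(S,\widehat g)$ and gives complete metrics $\widehat g_\delta$ with curvature $\widehat K$.

Let $\pi:\D\to S$ be a universal covering with $\pi(0)=0$. The function $y_k\circ\pi$ is positive and harmonic, and its value at $0$ is $1-\epsilon_k\log4\geq1/2$. Harnack's inequality gives $y_k(\pi(z))\geq(1-|z|)/4$. Therefore $\kappa_1(y_k(\pi(z)))\leq\kappa(|z|)$ whenever $y_k(\pi(z))\leq1/4$. Together with \eqref{layer}, this shows that
\[
e^{-2}\leq-\widehat K(\pi(z))\leq(C+1)\kappa(|z|)\quad\text{on }\D.
\]
The metrics $g_\delta=e^{-2}\pi^*\widehat g_\delta$ have all the required properties.
\end{proof}

\end{document}
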